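\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}[1]{\langle #1\rangle}

\title[A short construction of large conformal metrics]{A short construction of large conformal metrics with sign-changing Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\ge0$ be a function on a closed surface of genus greater than one, and let $p_1,\dots,p_n$ be non-degenerate zeros of $f$. A theorem of del Pino and Rom\'an provides, for small $\la>0$, conformal metrics of Gauss curvature $\la^2-f$ which form a spherical bubble at each $p_i$, at the scale $c_i\la/|\log\la|$. We give a short, self-contained proof based on one explicit barrier and one application of Schauder's theorem. We find
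$$c_i=\frac{\pi}{2\sqrt{\Delta_gf(p_i)}},$$
which is $\pi/2$ times the value originally stated, and we prove that no other value can occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected surface of genus greater than one, with constant curvature $-\alpha/2<0$. The conformal metric $\frac12e^ug$ has Gauss curvature $\kappa$ exactly when
$$\Delta_gu+\kappa e^u+\alpha=0\quad\text{in }M.$$
For $\kappa\le0$, $\kappa\not\equiv0$, this equation is monotone and has a single solution, see \cite{Be,KW}. We are interested in curvatures which are slightly positive near some points. Fix $f\in C^2(M)$ with $f\ge0$, $f\not\equiv0$ and $\min f=0$, and consider for small $\la>0$ the problem
\begin{equation}\label{EQ}
\Delta_gu-fe^u+\la^2e^u+\alpha=0\quad\text{in }M.
\end{equation}

Ding and Liu \cite{DL} found two solutions of \eqref{EQ}, one of which is unbounded as $\la\to0$. When the zeros of $f$ are non-degenerate, Borer, Galimberti and Struwe \cite{BGS} obtained large solutions which blow up at no more than four of them, with two possible limit profiles. Struwe \cite{St} later excluded the non-spherical profile. Related results are known on the torus \cite{Ga}, on surfaces with boundary \cite{CCS} and in higher dimensions \cite{PR}. Del Pino and Rom\'an \cite{dPR} showed that the blow-up set can be prescribed, and the purpose of this paper is to give a simpler proof of their theorem.

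Let $p_1,\dots,p_n$ be distinct points with $f(p_i)=0$ and $D^2f(p_i)$ positive definite. Nothing is assumed about the other zeros of $f$. Around each $p_i$ we use conformal coordinates $x$ centered at $p_i$, in which $g=e^{\sigma}|dx|^2$ and $\sigma(0)=0$. We put $a_i=\frac14\Delta_gf(p_i)$. Away from the bubbles, the solutions are described by the nonlinear Green's function of \cite{dPR}, which solves
\begin{equation}\label{Green}
\Delta_gG-fe^G+8\pi\sum_{i=1}^n\delta_{p_i}+\alpha=0\quad\text{in }M.
\end{equation}

\begin{lemma}\label{lemG}
Equation \eqref{Green} has exactly one distributional solution with $G,fe^G\in L^1(M)$. It is a classical solution away from the points $p_i$, and near $p_i$
$$G(x)=-4\log|x|-2\log\Big(\frac1{\sqrt2}\log\frac1{|x|}\Big)+\mathcal H(x),$$
where $\mathcal H$ is continuous and $\mathcal H(p_i)=-\log a_i$.
\end{lemma}

\begin{theorem}\label{main}
Set
\begin{equation}\label{ci}
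c_i=\frac\pi4e^{\mathcal H(p_i)/2},\qquad \delta^i_\la=\frac{c_i}{|\log\la|},\qquad \ve^i_\la=\la\delta^i_\la .
\end{equation}
For every small $\la>0$, problem \eqref{EQ} has a solution $u_\la$ such that, as $\la\to0$,
\begin{enumerate}
\item[(a)] $\la^2e^{u_\la}\rightharpoonup8\pi\sum_{i=1}^n\delta_{p_i}$;
\item[(b)] $u_\la\to G$ locally uniformly in $M\setminus\{p_1,\dots,p_n\}$;
\item[(c)] in the coordinates around $p_i$, locally uniformly for $y\in\R^2$,
$$u_\la(\ve^i_\la y)+4\log\la+2\log\delta^i_\la\to U(y):=\log\frac8{(1+|y|^2)^2}.$$
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{dPR} (we refer to the arXiv version), except that the constant is given there as $c_i=\frac12e^{\mathcal H(p_i)/2}$. With that value the statement is false, as the next result shows.

\begin{prop}\label{nec}
Suppose that, along a sequence $\la\to0$, solutions of \eqref{EQ} satisfy {\rm(a)}, {\rm(b)} and {\rm(c)} with some positive constants $c_i$. Then $c_i=\frac\pi4e^{\mathcal H(p_i)/2}$.
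\end{prop}

The factor $\frac12$ results from matching the bubble with $G$ at $|x|=\la$. We will see in Section \ref{S3} that at this distance $e^{u_\la}/e^G$ tends to $\pi^2/4$ rather than to $1$. Note also that (c) gives $u_\la(p_i)=4|\log\la|+2\log|\log\la|+O(1)$ whatever the value of $c_i$. The second term appears with the opposite sign in the abstract of \cite{dPR}.

The proof in \cite{dPR} is a Lyapunov--Schmidt reduction. It obtains the expansion of $G$ by Fourier analysis, glues an approximate solution, inverts the $\la$-dependent linearized operator in weighted norms, and then solves a projected problem and a reduced one. We take instead the density $\mu=\la^2e^u$ as the unknown. For given $\mu$, the equation for $u$ is monotone. We solve it exactly and estimate the solution up to a bounded error by an explicit barrier. This rough estimate suffices for existence, so nothing has to be matched in advance, and the only linearized operator we invert is a fixed Fredholm operator on the sphere. A single fixed point yields the shape, position and scale of all $n$ bubbles. The expansion of $G$ and the constants $c_i$ both come from the equation $Y''=a_ie^Y$.

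From \cite{dPR} we keep two ideas: the use of $-2\log\log\frac1{|x|}$ as a comparison function, and the translation of the bubble, which is determined by $D^2f(p_i)$. None of the results of that paper is used. Coupling an inner and an outer problem through a fixed point theorem is a familiar device in gluing constructions, see for instance \cite{DdPW}. Sections \ref{S2}--\ref{S6} prove Lemma \ref{lemG} and Theorem \ref{main}. Section \ref{S7} proves Proposition \ref{nec} and is not needed for the theorem.

\section{The outer problem}\label{S2}

We first fix notation. Let $L=|\log\la|$ and $\wt y=2+|y|$. The parameter $\la$ is always small, constants $C$ do not depend on it, and $s\asymp t$ means $t/C\le s\le Ct$. Let $B_i=\{|x|<\gamma\}$ be coordinate discs around the $p_i$, with $\gamma<1/10$ so small that their closures are disjoint and $f\asymp|x|^2$ in $B_i$. Put $M_0=M\setminus\bigcup_iB_i$. When working in one disc we drop the index $i$, and we write
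$$N\psi(x)=\frac1{2\pi}\int_B\log\frac1{|x-z|}\,\psi(z)\,dA(z),\qquad dA=e^{\sigma}dz .$$
In a conformal chart, the Green's function of $-\Delta_g$ differs from $\frac1{2\pi}\log\frac1{|x-z|}$ by a smooth function. Hence, if $\varphi\in H^2(M)$, $-\Delta_g\varphi=\psi$ and $\|\psi\|_{L^1(M)}+\|\psi\|_{L^\infty(M_0)}\le C$, then
\begin{equation}\label{rep}
\varphi=N\psi+R,\qquad|\nabla R|\le C\quad\text{in }B.
\end{equation}
If $\varphi$ has mean zero, then also $|R|\le C$.

This section is devoted to the equation
\begin{equation}\label{outer}
\Delta_gu-fe^u+\mu+\alpha=0\quad\text{in }M.
\end{equation}
For any finite measure $\mu$, it has at most one solution with $u,fe^u\in L^1(M)$. Indeed, for two solutions Kato's inequality \cite{Ka} gives $\Delta_g|u_1-u_2|\ge f|e^{u_1}-e^{u_2}|$. Integrating over $M$, we see that the right-hand side vanishes. So $u_1-u_2$ is harmonic, hence constant, and it is zero where $f>0$.

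We call $\mu\in L^2(M)$ \emph{admissible}, with scales $\ve_i\in[\la^2,\la]$, if
\begin{equation}\label{adm}
\begin{gathered}
0\le\mu\le1\ \text{ in }M_0,\qquad\int_M|\mu|\le C,\qquad\int_M(\mu+\alpha)\ge\frac1C,\\
|N\mu+2\log\rho_i|\le C\ \text{ in }B_i,\qquad\text{where }\rho_i=\ve_i^2+|x|^2 .
\end{gathered}
\end{equation}
All estimates below depend on $\mu$ only through the constant in \eqref{adm}.

\begin{lemma}\label{lemout}
For admissible $\mu$, equation \eqref{outer} has a unique solution $u=S(\mu)\in H^2(M)$. It satisfies $|u|\le C$ in $M_0$. In each disc $B$, the function $v=u-N\mu$ satisfies
\begin{equation}\label{v}
e^v\asymp\frac1{\log^2\rho},\qquad v=-N(fe^u)+R,\qquad|\nabla R|\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $m=\int_M(\mu+\alpha)/\int_Mf\asymp1$, and let $w$ be the solution of $-\Delta_gw=\mu+\alpha-mf$ with mean zero. By \eqref{rep}, $w=N\mu+O(1)=-2\log\rho+O(1)$ in each disc. In $M_0$ we have $w=O(1)$, since $\Delta_gw$ and the boundary values are bounded. For $u=w+\varphi$, equation \eqref{outer} becomes
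\begin{equation}\label{phi}
\Delta_g\varphi+mf=fe^{w+\varphi}.
\end{equation}
Take cut-off functions $0\le\chi_i\le1$ supported in $B_i$ and equal to $1$ for $|x|\le\gamma/2$. For a large constant $\Lambda$, define
$$\ell=\Lambda+\sum_i\chi_i\log\frac1{\rho_i},\qquad V=-2\log\ell+2\sum_i\frac{\chi_i\,\ell}{\ell(p_i)} .$$
We claim that
\begin{equation}\label{barrier}
\Delta_gV+mf\asymp fe^{w+V}\quad\text{in }M.
\end{equation}
For $|x|\le\gamma/2$ we have $\Delta\ell=-4\ve^2/\rho^2$ and $|\nabla\ell|^2=4|x|^2/\rho^2$, so that
$$\Delta V=\frac{8|x|^2}{\rho^2\ell^2}+\frac{8\ve^2}{\rho^2}\,\frac{\ell(0)-\ell}{\ell(0)\,\ell}.$$
Since $0\le\ell(0)-\ell=\log(1+|x|^2/\ve^2)\le|x|^2/\ve^2$, the second term lies between $0$ and the first. As $e^{w+V}\asymp(\rho\ell)^{-2}\ge1/C$ and $f\asymp|x|^2$, the claim holds in this region. Elsewhere $w+V=O(1)$. In $M_0$ the function $V$ is constant. In the annuli $\gamma/2\le|x|\le\gamma$ we have $|\Delta_gV|\le C/\Lambda+C\Lambda/L$ with $C$ independent of $\Lambda$, and this is at most $mf/2$ if we fix $\Lambda$ large and then take $\la$ small. This proves \eqref{barrier}.

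By \eqref{barrier}, $V-C$ is a subsolution and $V+C$ is a supersolution of \eqref{phi} for large $C$. Hence there is a solution $\varphi=V+O(1)$. This gives the bound in $M_0$ and the first part of \eqref{v}. In particular
\begin{equation}\label{dom}
0\le fe^u\le\frac C{\rho\log^2\rho}\le\frac C{|x|^2\log^2|x|}\quad\text{in }B.
\end{equation}
The last function is integrable, so \eqref{rep} applies to $u$ and gives the rest of \eqref{v}.
\end{proof}

\section{The nonlinear Green's function and the neck}\label{S3}

We now let $\la\to0$ in Lemma \ref{lemout}. Denote by $\bar v(t)$ the mean of $v$ over the circle $|x|=r=e^{-t}$. The mean of $\log|x-z|$ over this circle is $\log\max(r,|z|)$. Thus \eqref{v} and \eqref{dom} give, after a rotation and a dilation,
\begin{equation}\label{osc}
\max_{|x|=r}|v-\bar v(t)|\le Cr+C\int_{|z|<\gamma/r}\bigg|\log\frac{|e_1-z|}{\max(1,|z|)}\bigg|\,\frac{dz}{|z|^2\log^2(r|z|)},
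\end{equation}
where $e_1=(1,0)$. The first logarithm is $O(|z|)$ at the origin and $O(1/|z|)$ at infinity. So the right-hand side, which does not depend on $\la$, tends to $0$ with $r$ by dominated convergence.

Suppose now that the last condition in \eqref{adm} holds in the sharper form
\begin{equation}\label{sharp}
N\mu=-2\log\rho+o(1)\quad\text{uniformly in each }B,\text{ as }\la\to0 .
\end{equation}
Then $e^u=(1+o(1))r^{-4}e^v$ wherever $\ve/r\to0$. Moreover $\Delta v=e^\sigma(fe^u-\alpha)$, and the mean of $f/r^2$ over the circle tends to $a$ as $r\to0$. Averaging and using \eqref{v} and \eqref{osc}, we obtain
\begin{equation}\label{ode}
\bar v''=(a+o(1))e^{\bar v},\qquad\bar v=-2\log t+O(1),
\end{equation}
as $\la$, $r$ and $\ve/r$ tend to $0$.

\begin{proof}[Proof of Lemma \ref{lemG}]
Uniqueness was shown in Section \ref{S2}. Let $\mu_\la$ be admissible, uniformly bounded on compact subsets of $M'=M\setminus\{p_1,\dots,p_n\}$, and weakly convergent to $8\pi\sum\delta_{p_i}$. By Lemma \ref{lemout}, the functions $S(\mu_\la)$ and their Laplacians are locally bounded in $M'$, so subsequences converge locally uniformly there. By \eqref{dom}, the bound $|S(\mu_\la)|\le C|\log|x||$ and dominated convergence, every limit solves \eqref{Green}. Therefore
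\begin{equation}\label{conv}
S(\mu_\la)\to G\quad\text{locally uniformly in }M'.
\end{equation}

One such family is $\mu_\la=8\la^2e^{-\sigma}\rho^{-2}$ in the discs and $\mu_\la=0$ in $M_0$, with $\ve_i=\la$. Indeed, $N\mu_\la+2\log\rho$ is radial and harmonic, hence constant, and its value at $|x|=\gamma$ is $o(1)$. So \eqref{sharp} holds, and $G$ exists.

For this family $v\to v_0:=G+4\log|x|$ in $B\setminus\{0\}$. Hence $v_0$ satisfies $e^{v_0}\asymp\log^{-2}|x|$, the bound \eqref{osc}, and the equation $\Delta v_0=e^\sigma(f|x|^{-4}e^{v_0}-\alpha)$. Its mean $\bar v_0$ therefore satisfies \eqref{ode} as $t\to\infty$. In particular $\bar v_0$ is convex for large $t$, and $\bar v_0'$ increases to $0$. Multiplying by $\bar v_0'$ and integrating over $(t,\infty)$, we get $(\bar v_0')^2=(2a+o(1))e^{\bar v_0}$, that is, $(e^{-\bar v_0/2})'\to\sqrt{a/2}$. Thus
$$\bar v_0=-2\log(t/\sqrt2)-\log a+o(1),$$
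and \eqref{osc} gives the same expansion for $v_0$.
\end{proof}

The constant in Theorem \ref{main} comes from a different solution of the same ordinary differential equation.

\begin{lemma}\label{height}
Let $\mu_\la$ be admissible with scales $\ve_i\asymp\la/L$, and assume \eqref{sharp}. Then $u=S(\mu_\la)$ satisfies
$$L^2\ve_i^4e^{u(p_i)}\to\frac{\pi^2}{2a_i}\quad\text{as }\la\to0.$$
\end{lemma}

\begin{proof}
For $|x|\le\la$ we have $|\Delta v|\le C/(L^2\rho)$ by \eqref{dom}. The divergence theorem gives, for $t\ge L$,
$$|\bar v'(t)|\le CL^{-2}\log(1+r^2/\ve^2)\le CL^{-2}(r/\ve)^{1/2}\le CL^{-3/2}e^{-(t-L)/2}.$$
Hence $L\bar v'(L)\to0$ and $v(0)-\bar v(L)\to0$. By \eqref{ode}, the functions $Y_\la(s)=\bar v(Ls)+2\log L$ converge along subsequences in $C^1_{\rm loc}((0,1])$ to a solution of
$$Y''=ae^Y,\qquad Y'(1)=0,\qquad Y=-2\log s+O(1).$$
The first two conditions give $ae^Y=2b^2/\cos^2(b(1-s))$ for some $b>0$. By the third, $Y$ is finite in $(0,1]$ and blows up at $0$, so $b=\pi/2$. Therefore $L^2e^{v(0)}\to e^{Y(1)}=\pi^2/(2a)$. Finally, $\ve^4e^{u(0)}=(1+o(1))e^{v(0)}$ by \eqref{sharp}.
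\end{proof}

\section{The linearized operator around the bubble}\label{S4}

Let $X=L^2(\R^2,e^Udy)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and define
$$Kh(y)=\frac1{2\pi}\int_{\R^2}\log\frac1{|y-z|}\,h(z)e^{U(z)}dz .$$
Since $\int\log^4|y-z|\,e^{U(z)}dz\le C\log^4\wt y$, the operator $K$ is self-adjoint and Hilbert--Schmidt on $X$. By H\"older's inequality, for every measurable $E\subset\R^2$,
\begin{equation}\label{K}
|K(\one_Eh)(y)|\le C\Big(\int_Ee^U\Big)^{1/4}\|h\|\log\wt y .
\end{equation}
Under stereographic projection, the equation $\Delta h+e^Uh=0$ becomes $\Delta_{S^2}h+2h=0$. An isolated singularity of a bounded solution is removable. So, as is well known (see \cite{BP}), the bounded solutions in $\R^2$ are spanned by the first spherical harmonics
$$Z_0=\frac{1-|y|^2}{1+|y|^2},\qquad Z_j=\frac{y_j}{1+|y|^2},\quad j=1,2 .$$
In the integral form of the equation, the dilation mode $Z_0$ drops out.

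\begin{lemma}\label{lin}
The kernel of $I-K$ is spanned by $Z_1$ and $Z_2$. Consequently there is a bounded operator $T$ on $X$ such that $(I-K)TF=F$ whenever $(F,Z_1)=(F,Z_2)=0$.
\end{lemma}

\begin{proof}
If $|h|\le C\log\wt y$, then $Kh$ is the only solution of $-\Delta\varphi=e^Uh$ with $\varphi=-\frac{(h,1)}{2\pi}\log|y|+o(1)$ at infinity. It follows that
\begin{equation}\label{KZ}
K1=U-\log8,\qquad KZ_0=Z_0+1,\qquad KZ_j=Z_j,\quad j=1,2 .
\end{equation}
Let $h=Kh$. Then $|h|\le C\log\wt y$ by \eqref{K}, and $(h,1)=(h,KZ_0-Z_0)=0$. So $h$ solves $\Delta h+e^Uh=0$ and vanishes at infinity, which makes it a combination of $Z_1$ and $Z_2$. The second assertion is the Fredholm alternative.
\end{proof}

\section{The nonlinear problem}\label{S5}

A function $u=S(\mu)$ solves \eqref{EQ} if $\mu=\la^2e^u$. We look for $\mu$ close to a bubble in each disc. Let $\mathcal C$ be the set of all $\xi=(\mu_0,(h_i,k_i,\ve_i)_{i=1}^n)$ in the Hilbert space $L^2(M_0)\times(X\times\R^2\times\R)^n$ such that
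$$0\le\mu_0\le1,\qquad\|h_i\|\le L^{-3/2},\qquad|k_i|\le1,\qquad\la^2\le\ve_i\le\la .$$
This set is closed, bounded and convex. In each disc $B$ we write $x=\ve(y+k)$, so that $y$ ranges over $D=\{|y+k|<\gamma/\ve\}$. To $\xi$ we associate the function $\mu$ given by
$$\mu=\mu_0\quad\text{in }M_0,\qquad\mu\,dA=(1+h)e^U\,dy\quad\text{in each }B .$$
All estimates in this section are uniform in $\xi\in\mathcal C$.

We have $\int_{\R^2\setminus D}e^U\le C\ve^2$, so $\int_B\mu=8\pi+O(L^{-3/2})$. Also $\int_B|\mu|\le C$. In $D$ we have $\log\wt y\le CL$. Hence \eqref{K} and \eqref{KZ} give $Kh=O(L^{-1/2})$ in $D$ and
\begin{equation}\label{Nmu}
\begin{aligned}
N\mu&=\frac{|\log\ve|}{2\pi}\int_B\mu+K\big(\one_D(1+h)\big)\\
&=\beta-4\log\ve+U+Kh+O(\ve^{1/4}),
\end{aligned}
\end{equation}
where $\beta=-\log8+O(L^{-1/2})$ is a constant. In particular
\begin{equation}\label{Nmu2}
N\mu=-2\log\big(\ve^2+|x-\ve k|^2\big)+O(L^{-1/2})\quad\text{in }B,
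\end{equation}
so $\mu$ is admissible. Let $u=S(\mu)$. For each disc we define a number $\delta>0$, a function $\zeta$ on $D$ and an element $F$ of $X$ by
\begin{equation}\label{def}
\ve^4e^{u+\sigma}=\delta^2e^{U+Kh+\zeta},\qquad\zeta(0)=0,\qquad F=\one_D\big(e^{Kh+\zeta}-1-Kh\big).
\end{equation}
Here $u$ and $\sigma$ are evaluated at $x$, and the other functions at $y$. We write $A=D^2f(0)$, and $(F,Z)$ for the vector with components $(F,Z_1)$, $(F,Z_2)$.

\begin{lemma}\label{est}
As $\la\to0$,
$$\delta\asymp L^{-1},\qquad\|F\|\le CL^{-2},\qquad(F,Z)=-2\pi\delta^2\big(Ak+o(1)\big).$$
\end{lemma}

\begin{proof}
STEP 1. By \eqref{Nmu} and \eqref{def},
\begin{equation}\label{dz}
2\log\delta+\zeta=v+\sigma+\beta+O(\ve^{1/4}).
\end{equation}
At $y=0$ we have $|\log\rho|\asymp L$, so \eqref{v} gives $\delta\asymp L^{-1}$. Since $2L\le|\log\ve^2|=|\log\rho|+\log(1+|y+k|^2)$, it also gives
\begin{equation}\label{ez}
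e^{Kh+\zeta}\le\frac{CL^2}{\log^2\rho}\le C\log^2\wt y\quad\text{in }D.
\end{equation}
Write $fe^u\,dA=q\,dy$ in $D$, and set $q=0$ outside $D$. Then
\begin{equation}\label{q}
q=\delta^2\,\frac{f(\ve(y+k))}{\ve^2}\,e^{U+Kh+\zeta}\quad\text{in }D,\qquad 0\le q\le C\delta^2\wt y^{-7/4}.
\end{equation}

STEP 2. For $y\in\R^2$ let
$$\Phi(y)=\frac1{2\pi}\int_{\R^2}\log\frac{|y-z|}{|z|}\,q(z)\,dz .$$
By scaling, $\int\big|\log\frac{|y-z|}{|z|}\big|\,|z|^{-7/4}dz=C|y|^{1/4}$ with $C$ finite. Hence $|\Phi|\le CL^{-2}|y|^{1/4}$. Subtract from \eqref{dz} its value at $y=0$, and use the representation of $v$ in \eqref{v}. Since $\ve|y|\le C$ in $D$, we find there
\begin{equation}\label{zeta}
|\zeta-\Phi|\le C\ve|y|+C\ve^{1/4}\le C\ve^{1/4}\wt y^{1/4},\qquad|\zeta|\le CL^{-2}\wt y^{1/4}.
\end{equation}
The inequality $|e^s-1-s|\le s^2\max(1,e^s)$, together with \eqref{K}, \eqref{ez} and \eqref{zeta}, gives
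$$|F-\zeta|\le CL^{-3}\wt y^{1/2}\log^2\wt y\quad\text{in }D.$$
Outside $D$ we have $|F-\Phi|=|\Phi|\le C\ve^{1/4}\wt y^{1/2}$. The function $\wt y^{1/2}\log^2\wt y$ belongs to $X$. Therefore $\|F-\Phi\|\le CL^{-3}$, and so $\|F\|\le CL^{-2}$.

\smallskip
STEP 3. For $j=1,2$ we have $(Z_j,1)=0$ and $KZ_j=Z_j$, so Fubini's theorem gives $(\Phi,Z_j)=-\int qZ_j\,dy$. By \eqref{zeta}, $Kh+\zeta\to0$ locally uniformly. Since $|Z_j|\le C/\wt y$, dominated convergence in \eqref{q} yields
$$\delta^{-2}\int_{\R^2}qZ_j\,dy=\frac12\int_{\R^2}\big(A(y+k)\cdot(y+k)\big)Z_je^U\,dy+o(1).$$
By symmetry only the term linear in $y$ contributes, and it gives
$$(Ak)_j\int_{\R^2}\frac{8y_j^2}{(1+|y|^2)^3}\,dy=2\pi(Ak)_j .$$
As $\|F-\Phi\|=o(\delta^2)$, the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S6}

Define a map $\xi\mapsto\xi'$ on $\mathcal C$ by $\mu_0'=\la^2e^u|_{M_0}$ and, for each disc,
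$$h'=TF,\qquad k'=k+\frac{A^{-1}(F,Z)}{2\pi\delta^2},\qquad\ve'=\la\delta .$$
By Lemmas \ref{lemout} and \ref{est},
\begin{equation}\label{self}
0\le\mu_0'\le C\la^2,\qquad\|h'\|\le CL^{-2},\qquad k'=o(1),\qquad\ve'\asymp\la/L .
\end{equation}
So the map sends $\mathcal C$ into itself for every small $\la$.

Fix such a $\la$, and let a sequence in $\mathcal C$ converge weakly to $\xi$. The associated densities converge weakly in $L^2(M)$ to $\mu$. The solutions of \eqref{outer} are uniformly bounded by Lemma \ref{lemout}, hence bounded in $H^2(M)$, and by uniqueness they converge uniformly to $S(\mu)$. The functions $Kh$ converge pointwise and are locally bounded, by \eqref{K}. It follows that the numbers $\delta$ converge, and that the functions $F$ converge almost everywhere, with a common bound and with supports in a fixed disc. So the images converge in norm to $\xi'$. Since $\mathcal C$ is weakly compact, the map is continuous and has compact image. By Schauder's theorem it has a fixed point.

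At a fixed point, $k'=k$ means that $(F,Z)=0$. Lemma \ref{lin} then gives $h-Kh=F$, so that $1+h=e^{Kh+\zeta}$ in $D$. By \eqref{def} and $\ve=\la\delta$,
$$\mu\,dA=e^{U+Kh+\zeta}\,dy=\la^2e^{u+\sigma}\ve^2\,dy=\la^2e^u\,dA\quad\text{in }B.$$
Also $\mu=\la^2e^u$ in $M_0$. Thus $u_\la=u$ solves \eqref{EQ}, and it is a classical solution by elliptic regularity.

It remains to let $\la\to0$. We have $\mu\ge0$ and $\int_{B_i}\mu\to8\pi$, while $\mu=O(\la^2)$ on compact subsets of $M'$ by Lemma \ref{lemout}. This proves (a), and (b) follows from \eqref{conv}. By \eqref{self}, $k\to0$. Since $\ve^4/\delta^2=\la^4\delta^2$, formulas \eqref{def} and \eqref{zeta} give
\begin{equation}\label{prof}
u_\la(\ve y)+4\log\la+2\log\delta\to U(y)\quad\text{locally uniformly in }\R^2.
\end{equation}
In particular $\ve^4e^{u_\la(0)}=(8+o(1))\delta^2$. Moreover, \eqref{Nmu2} and $k\to0$ imply \eqref{sharp}. By Lemma \ref{height}, $8L^2\delta^2\to\pi^2/(2a)$. In the disc $B_i$ this reads
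$$L\delta\to\frac\pi{4\sqrt{a_i}}=\frac\pi4e^{\mathcal H(p_i)/2}=c_i .$$
So $\delta/\delta^i_\la=\ve/\ve^i_\la\to1$, and \eqref{prof} gives (c). \qed

\section{Proof of Proposition \ref{nec}}\label{S7}

Let $u=u_\la$ be as in the proposition, and put $\mu=\la^2e^u$. In the disc $B_i$ let $\delta=c_i/L$ and $\ve=\la\delta$. It suffices to prove \eqref{sharp}. Indeed, $\mu$ is then admissible by (a) and (b), and $u=S(\mu)$. Lemma \ref{height} and (c) at $y=0$ give $8c_i^2=\pi^2/(2a_i)$, as required. We use two standard tools of blow-up analysis, the exponential estimate of Brezis and Merle \cite{BM} and the Pohozaev identity.

Integrating \eqref{EQ} and \eqref{Green} and using (a), we see that $\int_Mfe^u\to\int_Mfe^G$. By (b) the same holds for the integrals over $\bigcup_iB_i$. So we may fix $\gamma$ such that $\int_Bfe^u<1$ for small $\la$. Put $x=\ve y$ and $D=\{|y|<\gamma/\ve\}$, and write
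$$\mu\,dA=e^Wdy,\qquad fe^u\,dA=q\,dy,\qquad\tau=\int_De^W .$$
Then $W\to U$ locally uniformly, $\tau\to8\pi$, $\int_Dq<1$ and $0\le q\le C\delta^2|y|^2e^W$. By \eqref{rep},
\begin{equation}\label{W}
W(y)=\frac1{2\pi}\int_D\log\frac{|z|}{|y-z|}\,(e^W-q)(z)\,dz+R(\ve y),\qquad|R|+|\nabla R|\le C .
\end{equation}

STEP 1. We show that $e^W\le C\wt y^{-7/2}$ in $D$. Fix $r_0$ such that, for small $\la$, the mass of $e^W$ is greater than $8\pi-1$ in $\{|z|\le r_0\}$ and less than $1$ in $E=D\cap\{|z|>r_0\}$. For $|y|\ge2r_0$ we estimate \eqref{W} as follows. Against $e^W$ on $|z|\le r_0$ we use $\log\frac{|z|}{|y-z|}\le\log\frac{2r_0}{|y|}\le0$. Against $e^W$ on $E$ and against $q$ we use, respectively,
$$\log\frac{|z|}{|y-z|}\le\log\wt y+\log^+\frac1{|y-z|},\qquad\log\frac{|y-z|}{|z|}\le\log\wt y+\log^+\frac1{|z|}.$$
Since $q$ is bounded in the unit disc and $4-\frac3{2\pi}>\frac72$, we obtain
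$$W\le C-\frac72\log\wt y+J,\qquad J(y)=\frac1{2\pi}\int_E\log^+\frac1{|y-z|}\,e^{W(z)}dz .$$
This also holds for $|y|\le2r_0$, where $W$ is bounded. Let $\nu$ be the probability measure proportional to $\one_Ee^Wdz$. By Jensen's inequality, $e^{2J(y)}\le\int\max(1,|y-z|^{-1})\,d\nu(z)$. Hence $\one_De^W$ is bounded in $L^2$ on all unit discs, uniformly. The Cauchy--Schwarz inequality now gives $J\le C$, which proves the bound.

\smallskip
STEP 2. We show that $\tau=8\pi+O(L^{-2})$. By Step 1, $q\le C\delta^2\wt y^{-3/2}$. Differentiating \eqref{W}, we get
$$\nabla W(y)=-\frac1{2\pi}\int_D\frac{y-z}{|y-z|^2}\,e^{W(z)}dz+O(\delta^2).$$
Multiply by $ye^{W(y)}$ and integrate over $D$. The left-hand side becomes $-2\tau+O(\la^2)$, by the divergence theorem and (b). After symmetrizing in $y$ and $z$, the right-hand side becomes $-\tau^2/(4\pi)+O(\delta^2)$. The claim follows.

\smallskip
STEP 3. Let $\psi=\one_De^W-e^U$. Using $K1=U-\log8$, we have for $y\in D$
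$$N\mu+2\log\rho=\frac{\tau-8\pi}{2\pi}\log\frac1{\ve\wt y}+\frac1{2\pi}\int_{\R^2}\log\frac{\wt y}{|y-z|}\,\psi(z)\,dz .$$
The first term is $O(1/L)$ by Step 2. In the second, the logarithm is bounded in absolute value by $C\log\wt z+\log^+\frac1{|y-z|}$, while $\sup_z\wt z^3|\psi(z)|\to0$ by Step 1 and the local convergence of $W$. So this term tends to $0$ uniformly, and \eqref{sharp} is proved. \qed

\end{document}
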